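\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Mean dimension and asymptotic pairs]{Positive mean dimension implies asymptotic pairs along any infinite sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

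\begin{abstract}
We prove that every action of a countably infinite amenable group $G$ with positive mean dimension has a homoclinic Cantor set, that is, a Cantor set $K$ such that
\[\lim_{i\to+\infty}\diam(s_iK)=0\]
for every sequence $\{s_i\}$ of distinct elements of $G$. More generally, a factor map which lowers mean dimension has such a set in one of its fibres. No expansiveness, specification, freeness or algebraic structure is assumed. The corresponding statements for entropy are false, and the Cantor set cannot be replaced by a continuum.
\end{abstract}

\maketitle

\section{Introduction}
In what follows $G$ is a countably infinite amenable group with identity $e$. A \emph{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $(X,\rho)$.

A pair $(x,x')$ is \emph{asymptotic along} a sequence $\{s_i\}$ of distinct elements of $G$ if $\rho(s_ix,s_ix')\to0$. It is \emph{homoclinic} if it is asymptotic along all such sequences. We call a set $K\subset X$ \emph{homoclinic} if $\diam(tK)\to0$ as $t$ leaves every finite subset of $G$.

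What does the size of a system force its pairs of orbits to do? For entropy there are two basic answers when $G=\mathbb Z$. Positive entropy gives Li--Yorke chaos \cite{BGKM}, and it gives distinct points which are asymptotic along $\mathbb Z_+$ \cite{BHR}. The first answer does not depend on the times at which the orbits are compared. Huang, Li and Ye \cite{HLY} obtained chaos along any infinite sequence in an amenable group, and Liu \cite{Liu} recently extended this to sofic groups.

The second answer does depend on the times. It has versions along orders and random orders on $G$ \cite{HXY,DW}. But Lind and Schmidt \cite[Example 3.4]{LS} found toral automorphisms of positive entropy in which no two distinct points are homoclinic. A countable power of such a system shows that infinite entropy is not enough either, and Meyerovitch \cite{Me} gave expansive examples. Homoclinic pairs have been obtained from positive entropy for expansive actions with additional structure: algebraic actions of $\mathbb Z^d$ and of polycyclic-by-finite groups \cite{LS,CL}, actions with pseudo-orbit tracing \cite{Me}, and actions with the strong topological Markov property \cite{BGL}.

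We show that no additional structure is needed if size is measured by the mean dimension of Gromov \cite{Gr} and Lindenstrauss and Weiss \cite{LW} (see Section 2.1).

\begin{thm}\label{thm:A}
Every $G$-system with positive mean dimension contains a homoclinic Cantor set.
\end{thm}

Thus a single Cantor set is asymptotic along all infinite sequences at once. Theorem~\ref{thm:A} is the case of a one-point factor in the next result.

\begin{thm}\label{thm:B}
Let $\pi\colon(X,G)\to(Y,G)$ be a factor map with $\mdim(Y,G)<\mdim(X,G)$. Then some fibre of $\pi$ contains a homoclinic Cantor set.
\end{thm}

In particular, a factor map which is injective on homoclinic classes cannot lower mean dimension. This is an inequality of Garden of Eden type. Its entropy counterpart holds for expansive actions with weak specification \cite{Li} and fails in general, by the examples above. Note also that a factor map can lower mean dimension while its fibres have relative mean dimension zero \cite{Ts}. As far as we know, both theorems are new for $G=\mathbb Z$, even for minimal subshifts of $[0,1]^{\mathbb Z}$.

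Section 2 collects the tools and Section 3 contains the proof. In Section 4 we show that the conclusion cannot be improved from Cantor sets to continua.

\section{Preliminaries}
We fix a F{\o}lner sequence $\{F_n\}$, so that $|tF_n\triangle F_n|/|F_n|\to0$ for all $t\in G$. A \emph{large F{\o}lner set} is a term of this sequence with sufficiently large index. Logarithms are natural, and $|v|$ is the Euclidean norm of a vector $v$.

\subsection{Mean dimension}
The \emph{order} of a finite cover is the largest number of its members with a common point, minus one. For a finite open cover $\alpha$ of $X$, let $D(\alpha)$ be the least order of a finite open refinement. Put $\alpha_F=\bigvee_{t\in F}t^{-1}\alpha$ and
\[\mdim(G,\alpha)=\lim_{n\to\infty}\frac{D(\alpha_{F_n})}{|F_n|},\qquad \mdim(X,G)=\sup_\alpha\mdim(G,\alpha).\]

\begin{lem}[{\cite[Section 2]{LW}}]\label{lem:compatible}
If a continuous map from $X$ to a compact metric space of dimension at most $m$ has each of its fibres inside a member of $\alpha$, then $D(\alpha)\le m$.
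\end{lem}

We will use the following consequence of compactness. If finitely many closed subsets of $X$ cover no point more than $m$ times, then they have open neighbourhoods with the same property.

\subsection{Mutual information}
We write $H$, $I$ and $\KL$ for entropy, mutual information and Kullback--Leibler divergence. The chain rule, the data processing inequality and Fano's inequality are used freely; see \cite{CT}. For every family of probability distributions $q(W)$ depending measurably on $W$,
\begin{equation}\label{eq:test}
I(x;U|W)\le\E\KL\bigl(\operatorname{law}(U|x,W)\,\|\,q(W)\bigr),
\end{equation}
with equality if $q(W)=\operatorname{law}(U|W)$. Let $\zeta$ be a standard Gaussian vector in $\mathbb R^n$ independent of $(x,W)$, and let $v,\hat v$ be bounded measurable maps to $\mathbb R^n$. Then \eqref{eq:test} gives
\begin{equation}\label{eq:gauss}
I(x;v(x)+\zeta\,|\,W)\le\tfrac12\E|v(x)-\hat v(W)|^2 .
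\end{equation}
For $\xi_s=\sqrt s\,v(x)+\zeta$ and finite-valued $W$, the formula of Guo, Shamai and Verd\'u \cite{GSV} reads
\begin{equation}\label{eq:mmse}
I(x;\xi_\gamma|W)=\frac12\int_0^\gamma\E\bigl|v(x)-\E(v(x)|\xi_s,W)\bigr|^2\,ds .
\end{equation}

We also need a standard consequence of the minimax theorem.

\begin{lem}\label{lem:minimax}
Let $\mathcal K$ be a weak$^*$ compact convex set of probability measures on $X$, let $\mathcal P\subset C(X)$ and $c\in\mathbb R$. Suppose that for each $\nu\in\mathcal K$ some $\psi\in\mathcal P$ has $\int\psi\,d\nu<c$. Then some finite convex combination $\psi$ of members of $\mathcal P$ has $\int\psi\,d\nu<c$ for all $\nu\in\mathcal K$.
\end{lem}

\subsection{Conditional entropy}
Consider a probability preserving action of $G$, an invariant sub-$\sigma$-algebra $\cF$, and finite-valued functions $Q$ and $V$. Write $Q_t=Q\circ t$ and $Q_F=(Q_t)_{t\in F}$. Conditioning on $V$ without a subscript means conditioning on the whole field $(V_t)_{t\in G}$. Put $h(Q|\cF)=\lim_n H(Q_{F_n}|\cF)/|F_n|$.

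\begin{lem}\label{lem:entropy}
\begin{enumerate}
\item $H(Q_F|\cF)\ge|F|\,h(Q|\cF)$ for every finite $F\subset G$.
\item $H(Q_{F_n}|V_{F_n},\cF)/|F_n|\to h(Q|V,\cF)$.
\item Let the action be ergodic and let $\eps>0$. For every large F{\o}lner set $F$ there is an $\cF$-measurable list of at most $\exp\bigl((h(Q|\cF)+\eps)|F|\bigr)$ names which contains $Q_F$ with probability at least $1-\eps$.
\end{enumerate}
\end{lem}

These are the infimum rule for strongly subadditive invariant set functions \cite{DFR}, the entropy addition formula \cite{WZ,GTW}, and the conditional Shannon--McMillan theorem \cite{WZ}.

\section{Proof of the main results}
Both theorems follow from a local statement.

\begin{thm}\label{thm:main}
Let $\pi\colon(X,G)\to(Y,G)$ be a factor map, and let $\alpha$ be a finite open cover of $X$ with $\mdim(G,\alpha)>\mdim(Y,G)$. Then some fibre of $\pi$ contains a homoclinic Cantor set which lies in no member of $\alpha$.
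\end{thm}

The plan is to choose a random point $x$ and to observe each $tx$ with an error which tends to zero as $t\to\infty$. The points compatible with these observations form a homoclinic set, and we have to keep this set large. The danger is that the accurate observations far away determine $x$. However, what they say about a large block is almost contained in an independent noisy observation of the block itself. We call such information cheap. In Sections 3.1 and 3.2 we show that, for a suitable ergodic measure, no hierarchy of cheap information locates $x$ in a member of $\alpha$. In Section 3.3 we use this measure to construct the observations.

Mutual information was brought into mean dimension theory by Lindenstrauss and Tsukamoto \cite{LT}. We also borrow the random cuts with which Lindenstrauss and Weiss \cite{LW} bound mean dimension by metric mean dimension, and Maurey's device of replacing an expectation by a sample mean.

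\subsection{From information to dimension}
In this subsection there is no group. Let $\beta\colon X\to B$ be continuous, where $B\subset\mathbb R^N$ is a compact polyhedron of dimension at most $m$. A \emph{fibre distribution} is a Borel probability measure carried by one fibre of $\beta$.

A \emph{channel} is a finite-valued random variable $W$ whose law depends continuously on $x\in X$. We write $\E_x$ for expectation at a given $x$, and $W^{\otimes K}$ for $K$ copies of $W$ which are independent given $x$. For continuous $f\colon X\to[0,1]^n$ and $\gamma>0$ put
\[\cI(f,\gamma\,|\,W)=\frac1n\sup I\bigl(x;\sqrt\gamma f(x)+\zeta\,\big|\,W\bigr),\]
where the law of $x$ ranges over all fibre distributions.

The first lemma carries a bound on $\cI$ to a higher precision. The point is that the losses
\[\delta_\gamma=\gamma^{-1}(\log\gamma)^{-3/2}\]
are summable over the integers $\gamma\ge2$.

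\begin{lem}\label{lem:improve}
There is an absolute constant $\gamma_*$ with the following property. Let $\gamma\ge\gamma_*$ be an integer, let $0\le a\le1/4$, and suppose that $\cI(f,\gamma\,|\,W)\le a\log\gamma$. Then there is a continuous $f'\colon X\to[0,1]^n$ such that $|f'-f|\le\delta_\gamma\sqrt n$ everywhere and
\[\cI\bigl(f',\gamma+1\,\big|\,W^{\otimes\gamma^2}\bigr)\le(a+\delta_\gamma)\log(\gamma+1).\]
\end{lem}

\begin{proof}
Put $\gamma_0=(\log\gamma)^4$ and
\[\lambda=\frac{2a\log\gamma}{\log(\gamma/\gamma_0)}+\frac1\gamma .\]
For large $\gamma$ we have $\lambda\le1$. Let $\nu$ be a fibre distribution. By \eqref{eq:mmse} there are $s\in[\gamma_0,\gamma]$ and a Borel map $T$ with values in $[0,1]^n$, namely a conditional expectation of $f$, such that
\[\psi(x)=s\,\E_x\bigl|T(\sqrt sf(x)+\zeta,W)-f(x)\bigr|^2\]
satisfies $\int\psi\,d\nu<\lambda n$. The function $\psi$ is continuous, because the law of $(\sqrt sf(x)+\zeta,W)$ is continuous in total variation.

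By Lemma~\ref{lem:minimax}, for each $b\in\beta(X)$ some convex combination of such functions is less than $\lambda n$ on $\beta^{-1}(b)$. It remains so on the preimage of a neighbourhood of $b$. A partition of unity on $\beta(X)$ therefore gives finitely many triples $(s_j,T_j,\psi_j)$ and continuous weights $p_j=p_j(\beta(x))\ge0$ with sum $1$ such that
\begin{equation}\label{eq:weights}
\sum_jp_j\psi_j(x)\le\lambda n\qquad(x\in X).
\end{equation}
Define
\[v(x)=\sum_jp_j\,\E_xT_j(\sqrt{s_j}f(x)+\zeta,W),\qquad f'=\frac{\gamma f+v}{\gamma+1}.\]
By \eqref{eq:weights} and Jensen's inequality, $|v-f|^2\le n/\gamma_0$. Hence $|f'-f|\le\delta_\gamma\sqrt n$.

Now fix a fibre distribution, so that the $p_j$ are constants, and put $\xi=\sqrt\gamma f(x)+\zeta$. We show that $v(x)$ can be estimated accurately from $\xi$ and copies of $W$. Let $r_j=\sqrt{s_j/\gamma}$, let $\zeta'$ be another independent standard Gaussian vector, and set
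\[S_j(\xi,w)=\E_{\zeta'}T_j\Bigl(r_j\xi+\sqrt{1-r_j^2}\,\zeta',w\Bigr),\qquad S=\sum_jp_jS_j .\]
For fixed $x$ and $w$, the function $\zeta\mapsto S_j(\xi,w)$ is the image of $\zeta\mapsto T_j(\sqrt{s_j}f(x)+\zeta,w)$ under the Ornstein--Uhlenbeck operator with correlation $r_j$. This operator multiplies Hermite polynomials of degree $l$ by $r_j^l$. So it preserves the mean and multiplies the variance by at most $r_j^2$. By convexity of the variance and \eqref{eq:weights}, for each $x$ in the fibre the function $\zeta\mapsto\E_WS(\xi,W)$ has mean $v(x)$ and total variance at most $\lambda n/\gamma$.

Let $W'=W^{\otimes\gamma^2}$, and let $\hat v(\xi,W')$ be the average of $S(\xi,\cdot)$ over the $\gamma^2$ copies of $W$. Sampling adds at most $n/\gamma^2$ to the variance, so
\begin{equation}\label{eq:estimate}
\E|\hat v-v(x)|^2\le\frac{\lambda n}\gamma+\frac n{\gamma^2}.
\end{equation}

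The vector $\bigl(\sqrt\gamma\,\xi+v(x)+\zeta'\bigr)/\sqrt{\gamma+1}$ equals $\sqrt{\gamma+1}f'(x)$ plus a standard Gaussian vector independent of $(x,W')$. By \eqref{eq:gauss} and \eqref{eq:estimate}, its mutual information with $x$, given $W'$, is at most
\[I(x;\xi|W')+I(x;v(x)+\zeta'\,|\,\xi,W')\le n\Bigl(a\log\gamma+\frac\lambda{2\gamma}+\frac1{2\gamma^2}\Bigr).\]
Here $I(x;\xi|W')\le I(x;\xi|W)$ because $\xi$ and $W'$ are independent given $x$. The last bracket is
\[a\log(\gamma+1)+O\Bigl(\frac{\log\log\gamma}{\gamma\log\gamma}\Bigr)\]
with an absolute implied constant. The error term is less than $\delta_\gamma\log(\gamma+1)$ for large $\gamma$.
\end{proof}

Let $0<\ell<1/2$. An \emph{$\ell$-rounding of $f$ of rank $q$} is a continuous map $g\colon X\to[0,1]^n$ such that $g_i=0$ where $f_i\le\ell$, $g_i=1$ where $f_i\ge2\ell$, and every $g(x)$ has at most $q$ coordinates in $(0,1)$.

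\begin{lem}\label{lem:round}
Let $0<\theta<1$, and let $r>0$ be sufficiently small in terms of $n,N,\theta,\ell$. Suppose that each set $f(\beta^{-1}(b))$ is covered by at most $r^{-\theta n/2}$ open balls of radius $r$. Then $f$ has an $\ell$-rounding of rank $m+\theta n$.
\end{lem}

\begin{proof}
By compactness there is $\delta>0$ such that the same covering bound holds for $f(\beta^{-1}(C))$ whenever $C\subset\mathbb R^N$ is a closed cube of side $\delta$. For $i=1,\dots,n$ take a translate of the cubical grid of side $\delta$. For generic translates, each point of $B$ lies on walls of at most $m$ of these grids.

For each $i$ and each open cube $C$ of the $i$th grid, choose $c(i,C)\in(\ell,2\ell)$ uniformly and independently. Let $P$ be one of the finitely many open boxes of the common refinement of the grids whose closure meets $B$. It lies in one cube $C_i$ of each grid. Fix a cover of $f(\beta^{-1}(\overline P))$ as above, before making the random choice. Call $P$ \emph{bad} if some centre $z$ of this cover has $|z_i-c(i,C_i)|<r$ for more than $\theta n$ indices $i$. This has probability at most
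\[r^{-\theta n/2}\,2^n(2r/\ell)^{\theta n},\]
which tends to $0$ with $r$. The event shares random variables with at most $n\cdot n^N$ others. By the Lov\'asz local lemma \cite{AS}, for small $r$ there is a choice with no bad box.

Let $L_i$ be the set of $x$ such that either $\beta(x)$ is on a wall of the $i$th grid, or $\beta(x)$ is in an open cube $C$ of that grid and $f_i(x)=c(i,C)$. These sets are closed. By considering a box whose closure contains $\beta(x)$, we see that $x$ belongs to at most $m+\theta n$ of them. Take open sets $L_i'\supset L_i$ with the same property.

The complement of $L_i$ splits into open sets $O_i^-$ and $O_i^+$ according to the sign of $f_i-c(i,C)$. The sets $\{f_i\le\ell\}\cup(O_i^-\setminus L_i')$ and $\{f_i\ge2\ell\}\cup(O_i^+\setminus L_i')$ are closed and disjoint. Let $g_i$ be a Urysohn function equal to $0$ on the first and $1$ on the second.
\end{proof}

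We now remove the conditioning one level at a time. For $U=(U^1,\dots,U^J)$ write $U^{>k}=(U^{k+1},\dots,U^J)$.

\begin{prop}\label{prop:finite}
Given $0<\theta<1$ and $C_1,C_2,\ldots\ge0$, there are positive integers $K_1,K_2,\dots$ such that the following holds for all $\beta,n,J,\ell$. Let $U=(U^1,\dots,U^J)$ be a channel such that, for every fibre distribution,
\begin{equation}\label{eq:hyp}
I\bigl(x;(U^k)^{\otimes K_k}\,\big|\,(U^{>k})^{\otimes K_k}\bigr)\le(C_k+1)n\qquad(1\le k\le J).
\end{equation}
Let $f^0(x)=\E_xT(\beta(x),U)$, where $T$ is continuous with values in $[0,1]^n$. Then there is a continuous $f\colon X\to[0,1]^n$ with $|f-f^0|^2\le\theta n$ everywhere which has an $\ell$-rounding of rank $m+\theta n$.
\end{prop}

\begin{proof}
Put $\eps=\theta/50$. Choose integers $\gamma_*\le\Gamma_0<\Gamma_1<\cdots$ with
\[\sum_{\gamma\ge\Gamma_0}\delta_\gamma\le\eps,\qquad\eps\log\Gamma_0\ge1,\qquad2^{-k}\eps\log\Gamma_k\ge C_k+1 .\]
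Set $K_0=\Gamma_0$ and $K_k=K_{k-1}\prod_{\Gamma_{k-1}\le\gamma<\Gamma_k}\gamma^2$.

Estimating $f^0$ by a sample mean in \eqref{eq:gauss} gives
\[\cI(f^0,\Gamma_0\,|\,U^{\otimes K_0})\le\tfrac12\le\eps\log\Gamma_0.\]
Suppose that $f^{k-1}$ has been constructed. Apply Lemma~\ref{lem:improve} successively for $\Gamma_{k-1}\le\gamma<\Gamma_k$, starting with the channel $(U^{>k-1})^{\otimes K_{k-1}}$, and call the resulting map $f^k$. By the chain rule and \eqref{eq:hyp},
\[\cI\bigl(f^k,\Gamma_k\,\big|\,(U^{>k})^{\otimes K_k}\bigr)\le\cI\bigl(f^k,\Gamma_k\,\big|\,(U^{>k-1})^{\otimes K_k}\bigr)+2^{-k}\eps\log\Gamma_k .\]
Throughout this process the coefficient of the logarithm is at most $3\eps<1/4$, so the lemma always applies.

After step $J$ the channel is trivial, and we may continue to apply the lemma as long as we like. Thus for every large integer $\gamma$ there is $f$ with $|f-f^0|\le\eps\sqrt n$ and
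\[I(x;\sqrt\gamma f(x)+\zeta)\le3\eps n\log\gamma\]
for all fibre distributions.

Put $r=2\gamma^{-1/4}$. Let $x$ be uniform on $M$ points of one fibre whose images under $f$ are at mutual distance at least $r$. Then $x$ can be recovered from $\sqrt\gamma f(x)+\zeta$ when $|\zeta|<\gamma^{1/4}$. This event has probability at least $1/2$ for large $\gamma$. Fano's inequality gives $\frac12\log M-\log2\le3\eps n\log\gamma$. Since $6\eps<\theta/8$, we get $M\le4\gamma^{6\eps n}\le r^{-\theta n/2}$ for large $\gamma$. Lemma~\ref{lem:round} finishes the proof.
\end{proof}

\subsection{A measure which resists cheap information}
From now on $\pi$ and $\alpha=\{A_1,\dots,A_d\}$ are as in Theorem~\ref{thm:main}, and $y$ stands for $\pi(x)$.

For each $k\ge1$ fix a finite continuous partition of unity $p^k=(p^k_i)_{i\in I_k}$ on $X$ whose supports have diameter at most $1/k$. The \emph{noisy observation of level $k$} is the field $Z^k=(Z^k_t)_{t\in G}$ whose entries are, given $x$, independent with laws $p^k(tx)$.

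A \emph{tower} is a finite sequence $\bU=(U^1,\dots,U^J)$ of finite-valued random fields on $G$, called \emph{layers}, which are generated from the top down. Given $x$ and $U^{>k}$, the variables $U^k_t$ are independent with laws
\[\kappa^k\bigl(tx,U^{>k}_{Rt}\bigr).\]
Here $\kappa^k$ is a Borel map, $R\ni e$ is a finite set, and $U_{Rt}=(U_{st})_{s\in R}$. A layer with one symbol is \emph{trivial}, and trivial layers may be added on top. Different towers and observations are independent given $x$, unless a coupling is specified. The \emph{join} of two towers is formed by pairing their layers level by level.

Let $x$ have an invariant law $\mu$. The \emph{cost} of the $k$th layer is
\[c_k(\bU)=I(x;U^k_e\,|\,y,Z^k,U^{>k})=H(U^k_e|y,Z^k,U^{>k})-H(U^k_e|x,U^{>k}).\]
Under joins the first entropy is subadditive and the second is additive, so costs are subadditive. For a sequence $b=(b_j)_{j\ge1}$ of positive \emph{weights}, let $\cT_k(b)$ be the set of towers whose layers of level less than $k$ are trivial and which satisfy $\sum_jb_jc_j(\bU)\le1$.

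For a finite family $\cD$ of Borel subsets of $X$ and random data $W$, define the \emph{risk}
\[\cR(\cD|W)=\E\min_{A\in\cD}\PP(x\notin A\,|\,y,W).\]
It is the least probability of error in naming, from $y$ and $W$, a member of $\cD$ which contains $x$.

\begin{prop}\label{prop:measure}
There are an ergodic measure $\mu$, weights $b$ and $\tau>0$ such that $\cR(\alpha|\bU)\ge\tau$ for all $\bU\in\cT_1(b)$.
\end{prop}

\begin{proof}
Choose $0<\theta<1$ with
\begin{equation}\label{eq:theta}
\mdim(Y,G)+74d^4\theta<\mdim(G,\alpha).
\end{equation}
Let $K_k$ be given by Proposition~\ref{prop:finite} for $C_k=2\log|I_k|$. Put $b_0=3/\theta$, $b_k=3K_k$, and
\[\Phi(\mu)=\inf_{\bU}\Bigl(b_0\cR(\alpha|\bU)+\sum_{k\ge1}b_kc_k(\bU)\Bigr).\]
If $\Phi(\mu)\ge1/2$ for some ergodic $\mu$, the proposition holds with weights $(4b_k)$ and $\tau=1/(4b_0)$. So we assume that $\Phi(\mu)<1/2$ for all ergodic $\mu$ and derive a contradiction.

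\emph{Step 1: continuous towers.} A \emph{scheme} consists of
\begin{itemize}
\item a tower with continuous kernels $\kappa^k$;
\item strictly positive probability vectors $q^k(y',Z^k_R,U^{>k}_R)$ on the alphabets of its layers, and a probability vector $T(y',\bU_R)$ on $\{1,\dots,d\}$, all continuous in $y'\in Y$;
\item continuous functions $\chi_i\ge1_{X\setminus A_i}$.
\end{itemize}
It defines non-negative continuous functions on $X\times Y$ by
\begin{align*}
\varphi_0(x,y')&=\sum_i\chi_i(x)\,\E_xT_i(y',\bU_R),\\
\varphi_k(x,y')&=\E_x\KL\bigl(\kappa^k(x,U^{>k}_R)\,\|\,q^k(y',Z^k_R,U^{>k}_R)\bigr)\qquad(1\le k\le J).
\end{align*}
Put $\Psi=\sum_{k\ge0}b_k\varphi_k$ and $\bar\Psi(x)=\Psi(x,\pi(x))$. We claim that for every invariant $\mu$,
\begin{equation}\label{eq:scheme}
\Phi(\mu)=\inf_{\text{schemes}}\int\bar\Psi\,d\mu .
\end{equation}
The inequality $\le$ follows from \eqref{eq:test} and the definition of risk.

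Conversely, take any tower and enlarge $R$. Let $q^k$ be the conditional law of $U^k_e$ given $(y,Z^k_R,U^{>k}_R)$, mixed with a small multiple of the uniform law. Let $T$ be an optimal guess from $(y,\bU_R)$, and let $\chi_i$ be close to $1_{X\setminus A_i}$ in $L^1(\mu)$. By martingale convergence, $\int\bar\Psi\,d\mu$ is then as close as we wish to $b_0\cR(\alpha|\bU)+\sum b_kc_k(\bU)$.

By the theorems of Lusin and Tietze we can make $\kappa^k,q^k,T$ continuous by changing them on sets of arbitrarily small measure, keeping the positive lower bound on $q^k$. The function $\bar\Psi$ stays uniformly bounded, and its value at $x$ involves these maps only at $\pi(x)$ and at finitely many points $tx$. So its integral changes arbitrarily little. This proves \eqref{eq:scheme}.

\emph{Step 2: $\Phi(\mu)<1$ for every invariant $\mu$.} By \eqref{eq:scheme}, the separability of $C(X)$ and the ergodic decomposition, there is an invariant Borel partition $X_0,\dots,X_l$ with $\mu(X_0)<1/(8b_0)$ and $\Phi(\mu(\cdot|X_i))<1/2$ for $i\ge1$. On $X_i$ run a tower witnessing this inequality, and on $X_0$ run the trivial tower. Above all their layers add one which, independently at each site, reveals the index $i$ with a small probability $p>0$. This layer costs at most $p\log(l+1)$ and almost surely determines $i$. Hence for small $p$ we get $\Phi(\mu)\le1/2+1/8+1/8$.

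\emph{Step 3: a channel.} By Lemma~\ref{lem:minimax}, some finite convex combination of schemes has $\int\bar\Psi\,d\mu<1$ for all invariant $\mu$. From now on $\Psi$ and $\varphi_k$ denote the combined functions. We may assume that these schemes have the same $J$ and $R$. Choose a finite open cover $\omega$ of $Y$ such that $|\Psi(x,y')-\Psi(x,y'')|\le1$ for all $x$ whenever $y',y''$ lie in one member of $\omega$.

Let $F$ be a large F{\o}lner set and put $F^{(k)}=R^kF$. Then $|F^{(J+1)}|\le\frac32|F|$ and
\[m:=D(\omega_{F^{(J)}})\le(\mdim(Y,G)+\theta)|F|.\]
Moreover $\sum_{t\in F^{(J)}}\bar\Psi(tx)\le|F^{(J)}|$ for all $x$, since limits of empirical measures along F{\o}lner sets are invariant.

Take an open refinement $\{O\}$ of $\omega_{F^{(J)}}$ of order $m$, a subordinate partition of unity $(\lambda_O)$, and points $y_O\in O$. The map $\beta=(\lambda_O\circ\pi)_O$ takes values in a polyhedron of dimension at most $m$, and
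\begin{equation}\label{eq:uniform}
\sum_{t\in F^{(J)}}\Psi(tx,ty_O)\le3|F|\qquad\text{whenever }\lambda_O(\pi(x))>0 .
\end{equation}

Define a channel $U$ as follows. Draw one of the schemes with its weight in the convex combination, independently of $x$, and run its tower. Record the $k$th layer on $F^{(k)}$, and record the name of the scheme together with the top layer. Put $n=d|F|$.

We check \eqref{eq:hyp}. On a given fibre of $\beta$ fix $O$ with $\lambda_O\circ\pi>0$. Conditioning on a single copy of $Z^k_{F^{(k+1)}}$ lowers the mutual information in \eqref{eq:hyp} by at most its entropy, which is at most $C_k|F|$. Then apply \eqref{eq:test} with the product, over $t\in F^{(k)}$ and over the $K_k$ copies of $U$, of the vectors $q^k(ty_O,Z^k_{Rt},U^{>k}_{Rt})$. For $k=J$ use the true law for the names of the schemes. By \eqref{eq:uniform}, the left side of \eqref{eq:hyp} is at most
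\[C_k|F|+K_k\sup_x\sum_{t\in F^{(k)}}\varphi_k(tx,ty_O)\le C_k|F|+\frac{3K_k|F|}{b_k}\le(C_k+1)n,\]
where the supremum is over the fibre.

\emph{Step 4: the contradiction.} For $t\in F$ and $1\le i\le d$ put
\[f^0_{t,i}(x)=\sum_O\lambda_O(\pi(x))\,\E_xT_i(ty_O,\bU_{Rt}),\]
where the expectation includes the choice of the scheme. Each $f^0_t(x)$ is a probability vector, and \eqref{eq:uniform} gives
\begin{equation}\label{eq:error}
\sum_{t\in F}\ \sum_{i:\,tx\notin A_i}f^0_{t,i}(x)\le\theta|F|\qquad(x\in X).
\end{equation}
Let $\ell=1/(4d)$. Proposition~\ref{prop:finite} gives $f$ with $|f-f^0|^2\le\theta n$ and an $\ell$-rounding $g$ of $f$ of rank $m+\theta n$.

Let $M_t$ be the closed set of $x$ such that either $f_{t,i}(x)\le2\ell$ for all $i$, or $f_{t,i}(x)\ge\ell$ and $tx\notin A_i$ for some $i$. If $x\in M_t$, then either $|f_t(x)-f^0_t(x)|\ge\ell/2$ or the inner sum in \eqref{eq:error} is at least $\ell/2$. So each point lies in at most
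\[4\ell^{-2}\theta n+2\ell^{-1}\theta|F|\le72d^3\theta|F|\]
of the sets $M_t$. Choose continuous $\eta_t\colon X\to[0,1]$ equal to $1$ on $M_t$ such that at most $72d^3\theta|F|$ of them are non-zero at any point. Let $\sigma=(\sigma_1,\dots,\sigma_d)$ be a partition of unity subordinate to $\alpha$. The map
\[x\mapsto\bigl(g(x),(\eta_t(x)\sigma(tx))_{t\in F}\bigr)\]
takes values in a finite union of faces of a cube, each of dimension at most $m+73d^4\theta|F|$.

Consider a fibre of this map and $t\in F$. If $\eta_t(x)\sigma_i(tx)>0$ on the fibre for some $i$, the fibre lies in $t^{-1}A_i$. Otherwise it misses $M_t$. Then at one of its points $f_{t,i}>2\ell$ for some $i$. So $g_{t,i}=1$ on the whole fibre, hence $f_{t,i}>\ell$ there, and again the fibre lies in $t^{-1}A_i$. By Lemma~\ref{lem:compatible},
\[D(\alpha_F)\le(\mdim(Y,G)+74d^4\theta)|F|\]
for all large F{\o}lner sets $F$. This contradicts \eqref{eq:theta}.
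\end{proof}

\subsection{Construction of the homoclinic set}
Fix $\mu$ and $\tau$ as in Proposition~\ref{prop:measure}. For a finite Borel partition $Q$ of $X$, let $Q_t$ be the atom containing $tx$. A \emph{step observation} is a field $w=(w_t)_{t\in G}$ of finite-valued variables, independent given $x$, such that for some $Q$ the conditional law of $w_t$ depends only on $t$ and $Q_t$. It need not be stationary.

The next lemma says that we may observe more accurately outside a large finite set at almost no loss of risk.

\begin{lem}\label{lem:step}
Let $k\ge1$, let $\cD$ be a finite Borel cover of $X$, and let $w$ be a step observation. Suppose that $r>\sigma>0$ and that, for some weights $b$,
\begin{equation}\label{eq:risk}
\cR(\cD|w,\bU)\ge r\qquad\text{for all }\bU\in\cT_k(b).
\end{equation}
Let $E\ni e$ be finite. Then there are a finite set $E'\supset E$, a step observation $w'$ equal to $w$ on $E'$, a finite Borel partition $P$ of $X$, and weights $\tilde b$ such that:
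\begin{enumerate}
\item for $t\notin E'$, the value $w'_t$ specifies a closed set of diameter at most $3/k$ which almost surely contains $tx$;
\item $\cR(\cD|w',\bU)\ge r-\sigma$ for all $\bU\in\cT_{k+1}(\tilde b)$;
\item for $\bU\in\cT_{k+1}(\tilde b)$, any $k$ atoms of $P$ chosen measurably from $(y,w',\bU)$ contain $x$ with probability at most $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $L>0$ with $\exp(-L)<\sigma$, and $\eps>0$ with $10L\eps b_k\le1/2$. Let $Q$ be a finite Borel partition which refines the partition used by $w$, whose atoms have diameter at most $1/k$, and such that every member of $\cD$ is a union of atoms. Pick a point $x_q$ in each atom $q$. Let $V$ be the step observation in which $V_t$ has law $p^k(x_{Q_t})$. If $V_t=i$, then $tx$ is within $1/k$ of the support of $p^k_i$.

If the atoms are small enough, we can couple $V$ with $Z^k$, site by site and conditionally on $x$, so that
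\begin{equation}\label{eq:couple}
H(V_e|Z^k_e)\le\eps .
\end{equation}
We will take $w'=V$ outside $E'$, so that (1) holds. Put
\[h=\sup_{b'}\ \inf_{\bU\in\cT_{k+1}(b')}h(Q|y,V,\bU).\]
The infimum is non-decreasing in $b'$. So by Lemma~\ref{lem:entropy}(1) there are $b'\ge2b$ and $\bU^*\in\cT_{k+1}(2b')$ such that
\begin{equation}\label{eq:saturate}
h(Q|y,V,\bU^*)\le h+\eps,\qquad H(Q_F|y,V,\bU)\ge(h-\eps)|F|
\end{equation}
for all $\bU\in\cT_{k+1}(b')$ and all finite $F$. By Lemma~\ref{lem:entropy}(2), a large F{\o}lner set $\Lambda$ satisfies
\begin{equation}\label{eq:block}
H(Q_\Lambda|y,V_\Lambda,\bU^*)\le(h+2\eps)|\Lambda| .
\end{equation}
We may also assume that $\Lambda^\circ=\{t\in G:E\subset\Lambda t\}$ has at least $|\Lambda|/2$ elements, and that $p=2L/|\Lambda|\le1$. Note that $|\Lambda^\circ|\le|\Lambda|$ and $(1-p)^{|\Lambda^\circ|}<\sigma$.

\emph{Proof of (2).} We claim that for some $t\in\Lambda^\circ$, statement (2) holds with $E'=\Lambda t$ and the weights $2|\Lambda|b'$. Suppose not. For each $t\in\Lambda^\circ$ take a tower in $\cT_{k+1}(2|\Lambda|b')$ which violates (2). Let $\bU$ be the join of these towers and $\bU^*$. Then $\bU\in\cT_{k+1}(b')$. By martingale convergence there is a finite $R\supset\Lambda$ such that
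\begin{gather}
\cR\bigl(\cD\,\big|\,w_{\Lambda t},V_{(R\setminus\Lambda)t},\bU_{Rt}\bigr)<r-\sigma\qquad(t\in\Lambda^\circ),\label{eq:local}\\
H(Q_\Lambda|y,V_\Lambda,\bU_R)\le(h+3\eps)|\Lambda| .\label{eq:local2}
\end{gather}

We add to $\bU$ a layer of level $k$ which imitates the observations outside a block. Let $\lambda(\cdot|y,Q_\Lambda,\bU_R)$ be a Borel version of the conditional law of $V_{R\setminus\Lambda}$. Independently for $t\in G$, let $U^k_t$ be blank with probability $1-p$, and otherwise let it be a fresh sample from $\lambda(\cdot|ty,Q_{\Lambda t},\bU_{Rt})$. Call the new tower $\bU'$.

With probability greater than $1-\sigma$, some $t\in\Lambda^\circ$ is not blank. Select the first one in a fixed order. The selection is independent of $x$, $w$, $\bU$ and the samples. Given that $t$ is selected, the tuples
\[(y,Q_{\Lambda t},w_{\Lambda t},\bU_{Rt},U^k_t)\quad\text{and}\quad(y,Q_{\Lambda t},w_{\Lambda t},\bU_{Rt},V_{(R\setminus\Lambda)t})\]
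have the same law. This follows from stationarity, because $w_{\Lambda t}$ is produced from $Q_{\Lambda t}$ by independent randomization. Since $e\in\Lambda t$, the name $Q_{\Lambda t}$ tells which members of $\cD$ contain $x$. So we can feed $U^k_t$ to the rule in \eqref{eq:local}, and we obtain $\cR(\cD|w,\bU')<r$.

Next we estimate the cost of the new layer. Let $\widetilde V$ be the sample at $e$. By \eqref{eq:couple},
\begin{align*}
c_k(\bU')&=p\bigl(H(\widetilde V|y,Z^k,\bU)-H(\widetilde V|y,Q_\Lambda,\bU_R)\bigr)\\
&\le p\bigl(\eps|\Lambda|+H(\widetilde V|y,V_\Lambda,\bU_R)-H(\widetilde V|y,Q_\Lambda,\bU_R)\bigr).
\end{align*}
The field $V_\Lambda$ is also produced from $Q_\Lambda$ by independent randomization. So in the last line we may replace $\widetilde V$ by $V_{R\setminus\Lambda}$ and add $V_\Lambda$ to the last conditioning. The difference of the two entropies becomes
\[I(Q_\Lambda;V_{R\setminus\Lambda}\,|\,y,V_\Lambda,\bU_R)\le H(Q_\Lambda|y,V_\Lambda,\bU_R)-H(Q_\Lambda|y,V,\bU)\le4\eps|\Lambda|,\]
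by \eqref{eq:local2} and \eqref{eq:saturate}. Hence $b_kc_k(\bU')\le10L\eps b_k\le1/2$. As $b'\ge2b$, the higher layers contribute at most $1/2$ to the $b$-weighted cost. Thus $\bU'\in\cT_k(b)$, contrary to \eqref{eq:risk}. This proves the claim and fixes $E'$ and $w'$.

\emph{Proof of (3).} First, $h>0$. Otherwise add to $\bU^*$ the layer of level $k$ which reveals $Q_{\Lambda t}$ at $t$ with probability $p$. By \eqref{eq:couple} and \eqref{eq:block} it costs at most $3p\eps|\Lambda|=6L\eps$, so the resulting tower is in $\cT_k(b)$. It reveals $Q_e$ with probability greater than $1-\sigma$, which contradicts \eqref{eq:risk}.

Let $\eps'>0$. Choose $b''\ge2|\Lambda|b'$ and $\bU^{**}\in\cT_{k+1}(2b'')$ satisfying \eqref{eq:saturate} with $\eps'$ in place of $\eps$. The joint process $(x,V,\bU^{**})$ is ergodic, being a factor of the product of $\mu$ and a Bernoulli shift. Let $F$ be a large F{\o}lner set. By Lemma~\ref{lem:entropy}(3), the data $(y,V,\bU^{**})$ determine a list $\mathcal L_0$ of at most $\exp((h+2\eps')|F|)$ names which contains $Q_F$ with probability at least $1-\eps'$. Let $P$ be the partition according to $Q_F$, and let $\tilde b=2b''$. Then (2) still holds.

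Let $\bU\in\cT_{k+1}(\tilde b)$, and let $M$ be the number of values of $w_{E'}$. A list of $k$ names chosen from $(y,w',\bU)$ is contained in a list $\mathcal L$ of at most $kM$ names chosen from $(y,V,\bU)$. Put $s=\PP(Q_F\in\mathcal L)$. The join of $\bU$ and $\bU^{**}$ belongs to $\cT_{k+1}(b'')$. Distinguishing whether $Q_F$ lies in $\mathcal L$, in $\mathcal L_0\setminus\mathcal L$, or in neither, we get
\begin{align*}
(h-\eps')|F|&\le H(Q_F|y,V,\bU,\bU^{**})\\
&\le\log(3kM)+(1-s)(h+2\eps')|F|+\eps'|F|\log|Q| .
\end{align*}
Thus $sh\le\eps'(3+\log|Q|)+\log(3kM)/|F|$. Choosing $\eps'$ small and then $F$ large gives $s\le\sigma$ for all $\bU$ and all lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the trivial observation $w^0$ and $\cD_0=\alpha$. By Proposition~\ref{prop:measure}, condition \eqref{eq:risk} holds with $k=1$ and $r=\tau$.

At step $k$ apply Lemma~\ref{lem:step} to $\cD_{k-1}$ and $w^{k-1}$ with $\sigma=2^{-k-2}\tau$. We obtain a finite set $E_k$, a step observation $w^k$ equal to $w^{k-1}$ on $E_k$, a partition $P_k$ and weights $b^{(k)}$. We arrange that the sets $E_k$ increase to $G$. Let $\cD_k$ consist of the sets $A\cup S$, where $A\in\cD_{k-1}$ and $S$ is a union of at most $k$ atoms of $P_k$. By (2) and (3), the lower bound on the risk drops by at most $2\sigma$ at this step. Hence
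\[\cR(\cD_k|w^k,\bU)\ge\tfrac12\tau(1+2^{-k})\qquad\text{for all }\bU\in\cT_{k+1}(b^{(k)}),\]
and the induction continues.

Let $w$ be the field which agrees with $w^k$ on $E_k$ for every $k$. For $l\ge k$ we have $\cD_k\subset\cD_l$, so $\cR(\cD_k|w_{E_l})\ge\cR(\cD_l|w^l)\ge\tau/2$. By martingale convergence,
\begin{equation}\label{eq:final}
\cR(\cD_k|w)\ge\tau/2\qquad\text{for all }k .
\end{equation}

Let $K(y,w)$ be the set of $x'\in\pi^{-1}(y)$ such that, for each $t\notin E_1$, the point $tx'$ lies in the closed set specified by $w_t$. This set is compact. It is homoclinic, since $\diam(tK(y,w))\le3/k$ for $t\notin E_k$. Almost surely it carries the conditional law $\nu$ of $x$ given $(y,w)$.

Suppose that the restriction of $\nu$ to $X\setminus A$ is purely atomic for some $A\in\alpha$. Adding to $A$ the atoms of $P_k$ which contain the $k$ heaviest points of this restriction shows that $\min_{A'\in\cD_k}\nu(X\setminus A')\to0$. By \eqref{eq:final} and dominated convergence, this cannot happen almost surely. So for some $(y,w)$ the compact set $K(y,w)\setminus A$ is uncountable for every $A\in\alpha$. Choose a Cantor set in each of these finitely many sets. Their union is the required Cantor set.
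\end{proof}

\section{Final remarks}

\begin{rem}
Garc\'ia-Ramos and Gutman \cite{GG} introduced mean dimension pairs. If $(x,x')$ is such a pair and $A,A'$ are disjoint closed neighbourhoods of $x,x'$, then the cover $\{X\setminus A,X\setminus A'\}$ has positive mean dimension. By Theorem~\ref{thm:main}, some homoclinic Cantor set meets both $A$ and $A'$. So every mean dimension pair is a limit of homoclinic pairs. In particular, homoclinic pairs are dense in $X\times X$ for systems of uniform positive mean dimension.
\end{rem}

\begin{rem}
One might expect a hypothesis on dimension to produce connected homoclinic sets. This is false, even for forward iterates: \emph{there is a $\mathbb Z$-system $(X,T)$ of positive mean dimension in which every continuum $C$ with $\lim_{n\to+\infty}\diam(T^nC)=0$ is a point.}

Let $(\Omega,S)$ be a Sturmian system. For each pair $j=(q,l)$ of positive integers choose a non-empty clopen set $\Omega_j$, so that these sets are disjoint and have total measure at most $1/2$. As $S^l$ is minimal, there is $M=M_j$ such that every point enters $\Omega_j$ under one of $S^l,S^{2l},\dots,S^{Ml}$. With $\delta=1/q$, define $\Phi_j\colon[0,1]^M\to[0,1]$ by
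\[u_0=0,\qquad u_i=a_i+\dist(4u_{i-1},6\delta\mathbb Z),\qquad\Phi_j(a_1,\dots,a_M)=u_M/4 .\]
Let $X$ be the set of $(\omega,x)\in\Omega\times[0,1]^{\mathbb Z}$ such that
\[x_t=\Phi_j(x_{t-Ml},\dots,x_{t-2l},x_{t-l})\qquad\text{whenever }S^t\omega\in\Omega_j,\]
and let $T$ be the product of $S$ and the shift. By recursion and compactness these equations have a solution for each $\omega$. For almost every $\omega$, at least $(1/2-o(1))n$ of the times in $[0,n)$ carry no equation. With the past fixed, the values at those times parametrize a cube in $X$. Lebesgue's covering theorem gives $\mdim(X,T)\ge1/2$.

Let $C$ be a continuum with $\diam(T^nC)\to0$. Then $\omega$ is constant on $C$. Fix $t$ and $\delta=1/q$. Choose $l$ so that $x_s$ has oscillation at most $\delta/4$ on $C$ for all $s\ge t+l$, and put $j=(q,l)$. There is $1\le r\le M$ with $S^{t+rl}\omega\in\Omega_j$. In the equation at time $t+rl$ we have $x_t=a_{i_0}$ with $i_0=M+1-r$, and $u_M$ has oscillation at most $\delta$ on $C$.

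Suppose that $i>i_0$ and that $u_i$ has oscillation at most $\delta$. Then $\dist(4u_{i-1},6\delta\mathbb Z)$ has oscillation at most $2\delta$. The set $4u_{i-1}(C)$ is an interval, and on any interval longer than $4\delta$ the function $\dist(\cdot,6\delta\mathbb Z)$ has oscillation greater than $2\delta$. So $u_{i-1}$ has oscillation at most $\delta$. Descending to $i_0$, we find that $x_t$ has oscillation at most $4\delta$. Since $t$ and $\delta$ are arbitrary, $C$ is a point.
\end{rem}

\begin{rem}
Proposition~\ref{prop:finite} involves no group, but amenability is essential to our proof of Lemma~\ref{lem:step}. We do not know whether positive sofic mean dimension forces non-trivial homoclinic pairs for actions of non-amenable sofic groups.
\end{rem}

\end{document}
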